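# Queue and Stack Layouts Are Hard to Approximate Within a Polynomial Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *queue number* of a graph is the least number of sets into which its edges can be split, under a suitable order of the vertices, so that no set contains two nested edges. The *stack number* forbids crossing edges instead. Both can be approximated within a factor $O(\sqrt n)$ on $n$-vertex graphs, and we show that a polynomial factor is unavoidable. Our first result is that approximating either number within $n^{1/18-\eta}$ is NP-hard for every $\eta>0$. Our second result uses a randomized reduction to rule out the factor $n^{1/12-\eta}$ on graphs of bounded degree, and it also covers twin-width.

## 1 Introduction

A *linear layout* of a graph $G$ orders the vertices along a line, the *spine*, and distributes the edges over *pages*. A page is a *queue* if no two of its edges nest, and a *stack* if no two of them cross. The *queue number* $\mathrm{qn}(G)$ and the *stack number* $\mathrm{sn}(G)$ are the least numbers of pages when all pages are of the respective kind. The *mixed page number* $\mathrm{mn}(G)$ allows both kinds. These parameters originate in scheduling and circuit layout [7,13,14], and they are now standard in graph drawing and structural graph theory [10,11].

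Exact computation is NP-hard already for one queue [14] or two stacks [7]. Bhore, Ganian, Montecchiani and Nöllenburg [5] asked which restrictions make the queue number tractable. They gave fixed-parameter algorithms by treedepth for one queue, and by vertex cover number in general. That boundary is now well understood. Both numbers are fixed-parameter tractable by vertex integrity [8] and by treedepth [9], whereas recognizing queue number one is NP-hard on outerplanar graphs of pathwidth five [3].

For unrestricted graphs, the remaining hope is approximation. Randomized algorithms find layouts with $O(\sqrt{|E|})$ queues [11,13] or stacks [17]. A page holds fewer than $2n$ edges, so this gives the ratio $O(\sqrt n)$. The only lower bounds we know of in the literature are the constants implied by NP-hardness: $2$ for queues and $3/2$ for stacks. This left room for polylogarithmic approximations, such as those known for cutwidth and bandwidth.

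Our main result excludes them. Unless $\mathrm P=\mathrm{NP}$, none of the three numbers can be approximated within $n^{1/18-\eta}$ (Section 3). Thus the best achievable ratio is $n^{\Theta(1)}$. The difficulty is that a layout can interleave several vertex orders and gain a little from each, which defeats ordinary choice gadgets. We prevent this by hashing: an interval of the spine has few neighbors only if it nearly fixes one of three values. The hash function is the multiplicity-code condenser of Kalev and Ta-Shma [15], which builds on [12]. Its algebraic form also provides the good layouts. The PCP theorem is not used.

Our second result concerns bounded degree (Section 4). There, a random order always gives $O(\sqrt n)$ queues. We show that it is hard to improve on this by any polynomial factor, even if $n^{5/12+\eta}$ queues suffice. The same gap holds for *twin-width* [6], which is also $O(\sqrt n)$ on these graphs [1]. For twin-width, the lower bound we know of in the literature is $5/4$ [4].

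*Note:* Statements marked (\*) are proved in the appendix.

## 2 Preliminaries

**Layouts.** A set of edges between two disjoint ordered sets is *increasing* if it has no edges $ab$, $a'b'$ with $a<a'$ and $b>b'$. If the two sets occupy disjoint intervals of the spine, an increasing set is a queue. It becomes a stack when exactly one of the two orders is reversed. This gives the following.

**Observation 1.** *Let $G$ be bipartite, with each side partitioned into ordered classes. If $E(G)$ splits into $\ell$ sets, each increasing between two classes, then $\mathrm{qn}(G),\mathrm{sn}(G)\le\ell$.*

Our lower bounds on pages use only one standard fact.

**Lemma 1.** *Cut the spine of a mixed layout with $\ell$ pages into $r$ intervals. Then at most $3\ell r$ unordered pairs of intervals, possibly equal, are joined by an edge.*

*Proof.* Number the intervals from left to right. Two distinct pairs with the same sum are strictly nested, so a queue joins fewer than $2r$ pairs. The pairs of distinct intervals joined by a stack form an outerplanar graph, so a stack joins at most $2r+r$ pairs. ∎

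**Constants.** Both reductions fix a large even integer $g$ and start from an instance of size $m$. We may assume that $m$ is large in terms of $g$. Choose a prime $q$ with $m^{2g}\le q\le 2m^{2g}$, and set
$$F=\mathbb F_q,\qquad K=q^{3g},\qquad \varepsilon=2/g,\qquad \delta=q^{-1/g}.$$
Thus $K^\varepsilon=q^6$ and $\delta\le m^{-2}$. The notation $O(\cdot)$ hides absolute constants, while $O_g(\cdot)$ may depend on $g$. An event holds *typically* if its probability is $1-O(\delta)$.

**Hashing.** Let $\mathcal P$ be the set of polynomials in $F[t]$ of degree less than $3g$. We identify $\mathcal P$ with $\{0,\dots,q-1\}^{3g}$, leading coefficient first, and order it lexicographically. The first $2g$ entries of $p$ form $\mathrm{head}(p)$, and the last $g$ form $\mathrm{tail}(p)$. For a *seed* $s\in F$, let
$$h_s(p)=p \bmod (t-s)^g\ \in F^g .$$
Note that $h_s(p)-\mathrm{tail}(p)$ depends only on $s$ and $\mathrm{head}(p)$.

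**Lemma 2.** *Let $f$ be any function into $F^g$. The pairs $(p,p')\in\mathcal P^2$ with*
$$\mathrm{tail}(p')=\mathrm{tail}(p)+f(\mathrm{head}(p),\mathrm{head}(p'))$$
*can be partitioned into at most $2^{3g}K^{2/3}$ strictly increasing partial functions.*

*Proof.* Group the pairs by the integer vector $\mathrm{head}(p')-\mathrm{head}(p)$ and by the set of tail coordinates in which the addition wraps around modulo $q$. There are at most $(2q)^{2g}2^g$ groups.

Consider two pairs of one group. If the heads of their first members differ, the heads of their second members differ by the same integer vector. Otherwise $f$ takes the same value on both pairs, and the same holds for the tails. ∎

**Information.** Let $A,B,C$ be functions of a random variable $x$. The *information* of $A$ at the outcome $x$ is
$$\iota(A)=-\log_K\Pr_{\tilde x}[A(\tilde x)=A(x)],$$
where $\tilde x$ is an independent copy of $x$. Put $\iota(A\mid B)=\iota(A,B)-\iota(B)\ge0$. Random seeds are held fixed in this definition, but "typically" refers to both $x$ and the seeds. The chain rule holds exactly, and $\iota(A\mid C)\le\iota(B\mid C)$ if $A$ is a function of $B$.

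**Observation 2.** *Each of the following holds typically.*

*(a) $\iota(A\mid B,C)\le\iota(A\mid B)+\varepsilon$.*

*(b) $\iota(A)\le\alpha+\varepsilon$, if $A$ takes at most $K^\alpha$ values.*

Both parts follow from Markov's inequality, since $\mathbb E\,K^{\iota(A\mid B,C)-\iota(A\mid B)}\le1$ and $\mathbb E\,K^{\iota(A)}\le K^\alpha$.

The next lemma is a pointwise form of the condenser theorem of [15].

**Lemma 3 (\*).** *Let $p\in\mathcal P$ and $Z$ be random, and let $s\in F$ be uniform and independent of $(p,Z)$. Then typically*
$$\iota(h_s(p)\mid Z)\ge\min\{\iota(p\mid Z),\tfrac13\}-\varepsilon.$$

**Lemma 4.** *Let $P$ and $p_1,p_2,p_3\in\mathcal P$ be functions of $x$, not necessarily distinct. Let $Y_k=h_{s_k}(p_k)$, where the seeds are uniform and independent of each other and of $x$. Write $Y=(Y_1,Y_2,Y_3)$ and $p_J=(p_k)_{k\in J}$. Then typically*
$$\iota(Y\mid P)\ \ge\ \min_{J\subseteq\{1,2,3\}}\Big\{\iota(p_J\mid P)+\frac{3-|J|}{3}\Big\}-9\varepsilon .$$

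*Proof.* For each $J$ and each $k\notin J$, let $Z_{J,k}$ consist of $P$, $p_J$ and all $Y_j$ with $j<k$ and $j\notin J$. It does not depend on $s_k$. By Lemma 3 and the chain rule, typically
$$\iota(Y_k\mid Z_{J,k})\ge\tfrac13-\varepsilon\qquad\text{or}\qquad\iota(p_k\mid Z_{J,k},Y_k)\le\varepsilon .$$
In the second case, Observation 2(a) gives $\iota(p_k\mid P,p_J,Y)\le2\varepsilon$. Typically all these statements hold at once.

Start with $J=\emptyset$. While the first alternative fails for some $k\notin J$, add $k$ to $J$. For the final $J$, the chain rule gives
$$\iota(p_J\mid P,Y)\le6\varepsilon,\qquad \iota(p_J,Y\mid P)\ge\iota(p_J\mid P)+\frac{3-|J|}3-3\varepsilon .$$
Subtracting the first inequality from the second proves the lemma. ∎

## 3 Hardness for General Graphs

**Theorem 1.** *For every $\eta>0$, it is NP-hard to distinguish between $n$-vertex bipartite graphs $G$ with*
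$$\mathrm{qn}(G),\ \mathrm{sn}(G)\le n^{1/3+\eta}\qquad\text{and those with}\qquad \mathrm{mn}(G)\ge n^{7/18-\eta}.$$
*Consequently, unless $\mathrm P=\mathrm{NP}$, none of the three numbers can be approximated in polynomial time within $n^{c}$ for any $c<1/18$.*

### 3.1 Reduction Description

We reduce from the following NP-complete problem [16]. Given a bipartite graph $H$ with some vertices precolored from $\mathbb Z_3$, decide whether the precoloring extends to a proper 3-coloring. Let $m=|V(H)|+|E(H)|$.

Call the sides of $H$ even and odd. An *index* of a vertex $v$ is a number $j\in\mathbb Z_6$ with the parity of $v$, and it represents the color $j\bmod3$. Indices of adjacent vertices differ by $\pm1$ if their colors differ, and by $3$ otherwise.

Let $\Omega$ consist of the tuples $x=(x_0,\dots,x_5)=(\varphi(0),\dots,\varphi(5))$, where $\varphi$ is a polynomial of degree at most three with coefficients in $F^{3g/2}$. We call the $x_i$ *blocks*. Any four blocks take each combination of values exactly once, so $|\Omega|=K^2$. For an ordered pair $\pi=(i,j)$, let $x_\pi\in\mathcal P$ be the concatenation of $x_i$ and $x_j$.

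A *frame* is a partition of $\mathbb Z_6$ into three ordered pairs. The *main frame* of $v$ consists of the pairs $(j,j+1)$, where $j$ is an index of $v$. If $v$ is precolored and $j$ represents its color, then $v$ also has the *extra frame*
$$(j,j+1),\quad(j+2,j+4),\quad(j+3,j+5).$$
Even as unordered pairs, the two frames have only $(j,j+1)$ in common.

The graph $G$ is defined as follows.

- Each vertex $v$ of $H$ has a class $X_v$, which is a copy of $\Omega$.
- For each edge $uv$ of $H$, the two copies of every $x\in\Omega$ in $X_u$ and $X_v$ are adjacent.
- For each $v$, each frame $(\pi_1,\pi_2,\pi_3)$ of $v$, and each $s\in F^3$, there is a new class of $K$ *hubs*, a copy of $(F^g)^3$. The vertex $x\in X_v$ is adjacent to the hub
$$Y(x)=\big(h_{s_1}(x_{\pi_1}),\,h_{s_2}(x_{\pi_2}),\,h_{s_3}(x_{\pi_3})\big).$$

Putting the hubs of $v$ on the side opposite to $v$ shows that $G$ is bipartite. It has $K^2\le n\le K^{2+\varepsilon}$ vertices and can be built in polynomial time for fixed $g$.

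**Lemma 5.** *If the precoloring extends, then $\mathrm{qn}(G),\mathrm{sn}(G)\le K^{2/3+\varepsilon}$.*

*Proof.* Fix an extension. If $j$ is the index representing the color of $v$, order $X_v$ lexicographically by $(x_j,x_{j+1},x_{j+2},x_{j+3})$.

Adjacent vertices of $H$ have indices $j$ and $j+1$ for some $j$. Split their matching into $K^{1/2}$ sets according to $x_j$. Within one set, both classes are ordered by $(x_{j+1},x_{j+2},x_{j+3})$, so the set is increasing.

Now consider a class of hubs of $v$. Its frame contains $(j,j+1)$, say as $\pi_k$. Move the $k$-th component of every hub to the end, and order the hubs as elements of $\mathcal P$. An edge from $x$ to a hub $p'$ satisfies $\mathrm{tail}(p')=h_{s_k}(x_{\pi_k})$. Lemma 2 therefore splits the pairs $(x_{\pi_k},p')$ into at most $2^{3g}K^{2/3}$ strictly increasing partial functions. Since $X_v$ is ordered by $x_{\pi_k}$ first, the edges belonging to one function form an increasing set.

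In total we use $O_g(mq^3K^{2/3})\le K^{2/3+\varepsilon}$ sets, and Observation 1 applies. ∎

**Lemma 6.** *If $\mathrm{mn}(G)\le K^{7/9-12\varepsilon}$, then the precoloring extends.*

We prove Lemma 6 in Section 3.2, after deriving the theorem from it.

*Proof (of Theorem 1).* By Lemma 5, yes-instances have queue and stack number at most $n^{1/3+\varepsilon/2}$. By Lemma 6, no-instances have mixed page number at least $n^{7/18-O(\varepsilon)}$. Choose $g$ large in terms of $\eta$. The consequence follows from $\mathrm{mn}\le\min\{\mathrm{qn},\mathrm{sn}\}$. ∎

### 3.2 Proof of Lemma 6

Fix a mixed layout with $\ell\le K^\lambda$ pages, where $\lambda=7/9-12\varepsilon$. Split each $X_v$ into $K$ groups of $K$ vertices that are consecutive in the order induced on $X_v$. Let $P_v(x)$ be the group containing $x$. Treat every hub as a group of its own.

*Few Pairs of Groups Are Adjacent.* Take two classes, and cut the spine just before the first vertex of each of their $2K$ groups. This produces at most $3K$ intervals, each meeting at most one group of either class. By Lemma 1, the edges between the two classes join at most $18\ell K\le K^{1+\lambda+\varepsilon}$ pairs of groups.

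Draw a single $x\in\Omega$ and a single $s\in F^3$ uniformly. Then $\iota(P_v)=1$, and any $r$ blocks have information $\min\{r,4\}/2$. By Observation 2(b), typically
$$\iota(P_u,P_v)\le1+\lambda+2\varepsilon,\qquad \iota(Y\mid P_v)\le\lambda+2\varepsilon,\tag{1}$$
for a given edge $uv$ of $H$ and a given frame of $v$, respectively.

Below we use (1), Lemma 4 and Observation 2(a) for all edges, frames and pairs of blocks. These are $O(m)$ typical events. Since $m\delta\le1/m$, we can fix one outcome $(x,s)$ at which all of them hold.

*Every Frame Selects a Pair.* Apply Lemma 4 to a frame of $v$, with $p_k=x_{\pi_k}$ and $P=P_v$. Two pairs of a frame determine $x$, so $\iota(p_J\mid P_v)=1$ whenever $|J|\ge2$. Together with (1), this gives
$$\min\Big\{1,\ \tfrac23+\min_k\iota(x_{\pi_k}\mid P_v)\Big\}\le\lambda+11\varepsilon=\tfrac79-\varepsilon .$$
Hence the frame contains a pair $\pi$ with
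$$\iota(x_\pi\mid P_v)\le\tfrac19-\varepsilon.\tag{2}$$
Select one such pair from each frame. If the main frame of $v$ selects $(j,j+1)$, give $v$ the color $j\bmod 3$.

*The Coloring Is an Extension.* Suppose that the two frames of a precolored vertex $v$ select different pairs $\pi$ and $\pi'$. These cover at least three blocks, so (2) yields
$$\tfrac32\le\iota(P_v)+\iota(x_\pi\mid P_v)+\iota(x_{\pi'}\mid P_v,x_\pi)<1+\tfrac29,$$
a contradiction. Both frames therefore select their common pair, and $v$ receives its prescribed color.

Finally, suppose that adjacent vertices $u$ and $v$ receive the same color. Their indices differ by $3$, so their selected pairs $\pi$ and $\pi'$ cover four blocks. By (1) and (2),
$$2\le\iota(P_u,P_v)+\iota(x_\pi\mid P_u,P_v)+\iota(x_{\pi'}\mid P_u,P_v,x_\pi)\le1+\lambda+2\varepsilon+\tfrac29=2-10\varepsilon .$$
This contradiction completes the proof. ∎

## 4 Hardness for Graphs of Bounded Degree

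A *contraction sequence* starts from the partition of $V(G)$ into singletons and merges two parts at a time until one part remains. Two parts are *red-adjacent* if some but not all possible edges between them are present. The *twin-width* $\mathrm{tww}(G)$ is the least $w$ for which some sequence keeps every part red-adjacent to at most $w$ others [6].

**Theorem 2.** *For every $\eta>0$ there is a constant $\Delta$ with the following property. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm distinguishes between $n$-vertex bipartite graphs $G$ of maximum degree at most $\Delta$ with*
$$\mathrm{qn}(G),\ \mathrm{sn}(G),\ \mathrm{tww}(G)\le n^{5/12+\eta}\qquad\text{and those with}\qquad\mathrm{mn}(G),\ \mathrm{tww}(G)\ge n^{1/2-\eta}.$$

The exponent $1/2$ is best possible, by the upper bounds quoted in Section 1.

### 4.1 Reduction Description

We reduce from monotone 1-in-3 SAT with three occurrences per variable, which is NP-complete [18]. Every clause lists three variables, exactly one of which must be true. A *link* is an occurrence of a variable in a clause. Let $m$ be the total number of variables, clauses and links.

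Now let $\Omega=\mathcal P\times\mathcal P$. Every clause and every variable has a class that is a copy of $\Omega$. For $x=(a,b)$ in a clause class, put
$$p_1=a,\qquad p_2=b,\qquad p_3=a+b.$$
For $x'=(a,b)$ in a variable class, put $p_{\rm true}=a$ and $p_{\rm false}=b$.

Consider the link at position $i$ of a clause. On its variable class, let $p'_i=p_{\rm true}$ and $p'_k=p_{\rm false}$ for $k\ne i$. Thus $p'_k$ corresponds to the value that the variable must take if the $k$-th variable of the clause is the true one. For $s\in F^3$, define
$$Y(x)=\big(h_{s_k}(p_k(x))\big)_{k=1}^3,\qquad Y'(x')=\big(h_{s_k}(p'_k(x'))\big)_{k=1}^3 .$$
Suppose that the three seeds are distinct and that $x$ and $x'$ are uniform. By the Chinese remainder theorem, $Y$ and $Y'$ are uniform in $F^{3g}$. Moreover, given $p_k(x)$, the two components of $Y$ other than $Y_k$ are jointly uniform.

A *trial* for this link proceeds as follows.

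1. Draw $s\in F^3$ and $c,d\in F$ uniformly, and put $z=c\,(1,d,\dots,d^{3g-1})$. We count $c$ and $d$ among the seeds. If $s_1,s_2,s_3$ are not distinct, stop.
2. Draw $x$ uniformly from the clause class.
3. Draw $x'$ uniformly among the points of the variable class with $Y'(x')=Y(x)+z$, and create the edge $xx'$.

Set $\Delta_0=1200g^2$, $M=\Delta_0K^2$ and $\Delta=30\Delta_0$. Run $M$ independent trials for every link. Call a vertex *heavy* if more than $\Delta$ trials use it, and delete all edges at heavy vertices.

The resulting graph $G$ is bipartite, has maximum degree at most $\Delta$, and has $K^2\le n\le mK^2$ vertices. Every class takes part in at most $3M$ trials, so at most a tenth of its vertices are heavy. Below, *with high probability* means with probability tending to one as $m$ grows.

**Lemma 7.** *If the formula is satisfiable, then with high probability $\mathrm{qn}(G),\mathrm{sn}(G),\mathrm{tww}(G)\le K^{5/6+\varepsilon}$.*

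*Proof.* Fix a satisfying assignment. The *key* of a clause class is $p_k$, where $k$ is the position of its true variable. The key of a variable class is $p_{\rm true}$ or $p_{\rm false}$, according to its value. A *fiber* consists of the $K$ vertices of a class that have a given key. A *cell* is a pair of fibers from the two classes of a link.

On every link, the keys are $p_k$ and $p_k'$ for some $k$. Every edge of the link therefore satisfies
$$h_{s_k}(p'_k(x'))=h_{s_k}(p_k(x))+z_k,\tag{3}$$
where $z_k$ is the $k$-th block of $g$ entries of $z$. There are at most $q^3$ choices of $(s_k,z_k)$.

Given the seeds and $p_k(x)$, the other two components of $Y$ are uniform. So $x'$ is uniform subject to (3), and its key is uniform among $K^{2/3}$ values. A trial thus hits a given cell with probability at most $K^{-5/3}$. By Chernoff's bound, with high probability every cell has at most $L=2\Delta_0K^{1/3}$ edges.

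Order each class by its key, and order every fiber independently at random. Put $b=\lceil5\sqrt L\rceil$. A given cell contains $b$ disjoint edges whose ends appear in opposite orders with probability at most $\binom Lb/b!\le2^{-b}$. There are at most $mK^2$ cells, so some choice of orders avoids this in all of them. By Mirsky's theorem, every cell then splits into fewer than $b$ increasing sets.

By (3) and Lemma 2, the nonempty cells of a link are covered by $O_g(q^3K^{2/3})$ strictly increasing partial functions between keys. Taking one increasing set from each cell of such a function again gives an increasing set. Hence $O_g(mq^3K^{2/3}b)\le K^{5/6+\varepsilon}$ sets suffice, and Observation 1 applies.

For twin-width, name the vertices of each class by the strings in $F^{6g}$, with the key as the first $3g$ entries. The partition at *level* $r$ groups the vertices of each class by their first $r$ entries. We bound the number of parts adjacent to a given part.

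- If $r>7g/2$, a part has at most $K^{5/6}$ vertices, so the number is at most $\Delta K^{5/6}$.
- If $r<5g/2$, a class has at most $K^{5/6}$ parts, so the number is at most $3K^{5/6}$.
- Otherwise, parts and fibers are nested and differ in size by a factor of at most $K^{1/6}$. By (3), a fiber is adjacent to at most $3q^3K^{2/3}$ fibers, so the number is at most $3q^3K^{5/6}$.

Contract from level $6g$ down to level $0$. Between consecutive levels, the bound grows by a factor of at most $q$. Finally merge the at most $m$ classes. This gives $\mathrm{tww}(G)=O_g(q^4K^{5/6})\le K^{5/6+\varepsilon}$. ∎

**Lemma 8.** *If the formula is unsatisfiable, then with high probability $\mathrm{mn}(G),\mathrm{tww}(G)\ge K^{1-O(\varepsilon)}$.*

*Proof (of Theorem 2).* Since $K^2\le n\le K^{2+\varepsilon}$, Lemmas 7 and 8 give the stated gap when $g$ is large in terms of $\eta$. For fixed $g$, the construction runs in randomized polynomial time. ∎

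### 4.2 Proof of Lemma 8

We first analyze a single trial. We then take a union bound over partitions, in the spirit of the counting arguments for random sparse graphs in [17,19].

Call a map $P\colon\Omega\to\{1,\dots,K^2\}$ *balanced* if it takes at most $K^{1+\varepsilon}$ values, each at most $2K$ times. For uniform $x$, we then have $\iota(P)\ge1-\varepsilon$ always, and $\iota(P)\le1+2\varepsilon$ typically.

A balanced map gives every point of a class a *label*.

- In a clause class, the label is the least $k$ that minimizes $\iota(p_k\mid P)$.
- In a variable class, the label is *true* if $\iota(p_{\rm true}\mid P)<1/3$, and *false* otherwise.

Labels do not depend on the seeds. On the link at position $i$, associate the set $I=\{k\}$ with the clause label $k$. Associate $I'=\{i\}$ with *true* and $I'=\{1,2,3\}\setminus\{i\}$ with *false*. Two labels *conflict* if $I\cap I'=\emptyset$. A choice of one label per class with no conflict on any link is a satisfying assignment.

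**Lemma 9.** *There is an absolute constant $C$ with the following property. Let $P$ and $P'$ be balanced maps on the two classes of a link. In a trial, typically either the labels of $x$ and $x'$ do not conflict, or $\iota(P,P')\ge2-C\varepsilon$.*

*Proof.* The seeds $s_1,s_2,s_3$ are typically distinct. For such seeds, each of $x$ and $x'$ is uniform, and $Y$ and $Y'$ determine each other componentwise. We apply Lemma 4 on both sides, and Observation 2 for all possible labels.

We claim that
$$\iota(Y\mid P)\ge\iota(Y_I\mid P)+\frac{3-|I|}3-O(\varepsilon),\qquad \iota(Y\mid P')\ge\iota(Y_{I'}\mid P')+\frac{3-|I'|}3-O(\varepsilon).\tag{4}$$

On the clause side, let $k$ be the label and $\gamma=\iota(p_k\mid P)$. Any two of $p_1,p_2,p_3$ determine $x$, and $\iota(x\mid P)\ge1-2\varepsilon$. Lemma 4 therefore gives $\iota(Y\mid P)\ge\min\{1,\gamma+2/3\}-O(\varepsilon)$. Also $\iota(Y_k\mid P)\le\min\{\gamma,1/3\}+O(\varepsilon)$. This proves the first inequality.

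On the variable side, put $\alpha=\iota(p_{\rm true}\mid P')$ and $\beta=\iota(p_{\rm false}\mid P')$. Then $\alpha+\beta\ge1-O(\varepsilon)$, and Lemma 4 gives
$$\iota(Y\mid P')\ge\min\{1,\ \alpha+\tfrac23,\ \beta+\tfrac13\}-O(\varepsilon).$$
If the label is *true*, then $\alpha<1/3$. The minimum is then at least $\alpha+2/3-O(\varepsilon)$, while $\iota(Y_{I'}\mid P')\le\alpha$. If the label is *false*, the minimum equals $\min\{1,\beta+1/3\}$, while $\iota(Y_{I'}\mid P')\le\min\{\beta,2/3\}+O(\varepsilon)$. This proves (4).

For fixed seeds, $x$ and $x'$ are independent given $Y$, and $\iota(Y)=1$. Hence $\iota(P,P',Y)=\iota(P,Y)+\iota(P',Y)-1$, and (4) gives
$$\iota(P,P',Y)\ge2+\iota(Y_I\mid P)+\iota(Y_{I'}\mid P')+\frac{3-|I|-|I'|}3-O(\varepsilon).$$
Now suppose that $I\cap I'=\emptyset$. Apply the chain rule to $(P,P')$, then $Y_I$, then $Y_{I'}$, then the remaining components. By Observation 2,
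$$\iota(P,P',Y)\le\iota(P,P')+\iota(Y_I\mid P)+\iota(Y_{I'}\mid P')+\frac{3-|I|-|I'|}3+O(\varepsilon).$$
Comparing the two bounds proves the lemma. ∎

*Two Properties of the Trials.* With high probability, every link satisfies the following.

**(A)** For all subsets $A$ and $B$ of its two classes with $|A|,|B|\ge K^2/4$, at least $M/40$ trials have $x\in A$ and $x'\in B$.

**(B)** For all balanced maps $P,P'$ and every set $Q$ of at most $K^{2-(C+1)\varepsilon}$ pairs of values, fewer than $M/40$ trials have both conflicting labels and $(P(x),P'(x'))\in Q$.

For (A), we use that $z$ has small bias, as in [2]. For nonzero $\xi\in F^{3g}$, the product $\xi\cdot z$ is uniform in $c$ unless $d$ is a root of a fixed nonzero polynomial of degree less than $3g$. So every nontrivial additive character has mean at most $3g/q$ on $z$, in absolute value.

Fix distinct $s_1,s_2,s_3$. Expand the functions $y\mapsto\Pr[x\in A\mid Y=y]$ and $y\mapsto\Pr[x'\in B\mid Y'=y]$ in characters. Parseval's identity and Cauchy–Schwarz give
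$$\Pr[x\in A,\ x'\in B]\ge\frac1{16}-\frac{3g}q .$$
Each trial therefore succeeds with probability at least $1/20$. By Chernoff's bound, (A) fails for given $A$ and $B$ with probability at most $e^{-M/160}$. There are only $4^{K^2}$ choices per link.

For (B), fix $P$, $P'$ and $Q$. The outcomes with $(P,P')\in Q$ and $\iota(P,P')\ge2-C\varepsilon$ have probability at most $|Q|K^{-2+C\varepsilon}\le\delta$. By Lemma 9, a trial is counted in (B) with probability $O(\delta)$. There are at most $K^{9K^2}$ choices of $(P,P',Q)$, and $\delta=K^{-1/(3g^2)}$. The failure probability per link is thus at most
$$K^{9K^2}\,2^M\,(O(\delta))^{M/40}=K^{-K^2}\,O_g(1)^{K^2}.$$
Both failure probabilities remain $o(1)$ after summing over all links.

*Finding a Conflict.* We need one more fact, which treats layouts and contraction sequences alike.

**Lemma 10 (\*).** *Let $G$ have maximum degree at most $\Delta$, and suppose that $\mathrm{mn}(G)\le\ell$ or $\mathrm{tww}(G)\le\ell$. Then $V(G)$ has a partition into at most $n/K+1$ sets of size at most $2K$, such that at most $6(\ell+\Delta)(n/K+1)$ ordered pairs of sets, possibly equal, are joined by an edge.*

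Assume (A) and (B), and suppose that Lemma 10 applies with $\ell=K^{1-(C+2)\varepsilon}$. Its partition induces a balanced map on every class. The set $Q$ of joined pairs has size at most $\ell K^{1+\varepsilon}=K^{2-(C+1)\varepsilon}$.

In each class, choose the most frequent label among the vertices that are not heavy. At least $0.3K^2$ such vertices carry it. The formula is unsatisfiable, so the chosen labels conflict on some link.

By (A), at least $M/40$ trials of this link join the two chosen sets. None of these edges was deleted, so all of them give pairs in $Q$. This contradicts (B) and proves Lemma 8. ∎

## 5 Conclusions and Open Problems

Under standard assumptions, the best polynomial-time approximation ratio for the queue number, the stack number and the mixed page number is a fixed power of $n$. We have not determined that power, and three questions stand out.

1. The best exponent lies between $1/12$ and $1/2$, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$. Is the ratio $O(\sqrt n)$ essentially optimal?
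2. Can Theorem 2 be derandomized? This would in particular give explicit graphs of bounded degree with queue number and twin-width $n^{1/2-\eta}$.
3. Our yes-instances need polynomially many pages. Is it hard to distinguish queue number $n^{o(1)}$ from queue number $n^{c}$ for some fixed $c>0$?

## Appendix

### A Missing Proof for Section 2

The algebraic argument below is that of Kalev and Ta-Shma [15], in the form needed here. Define the *jet* of $p$ at $s$ as
$$\big(s,p(s),p^{(1)}(s),\dots,p^{(g-1)}(s)\big)\in F^{g+1}.$$
Since $q>3g$, the jet and the pair $(s,h_s(p))$ determine each other. We identify the two.

**Lemma 11.** *Let $a>0$, and let $d<q$ satisfy $3gd\le a$. Suppose that a nonzero polynomial $R(t,y_0,\dots,y_{g-1})$ of total degree at most $d$ vanishes on $T\subseteq F^{g+1}$. Then at most $|T|/a$ polynomials $p\in\mathcal P$ have $2a$ or more jets in $T$.*

*Proof.* We use induction on $d$. Write $R[p]=R(t,p,p^{(1)},\dots,p^{(g-1)})\in F[t]$, which has degree at most $3gd\le a$. If $p$ has at least $2a$ jets in $T$, then $R[p]=0$. If $R$ involves none of the $y_i$, there is no such $p$. This covers $d=0$.

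Otherwise, let $y_j$ be the last variable occurring in $R$, and put $S=\partial R/\partial y_j$. This polynomial is nonzero because $d<q$. Let $T_0$ be the set of zeros of $S$ in $T$.

A counted polynomial with $S[p]=0$ has all its jets from $T$ in $T_0$. By induction, there are at most $|T_0|/a$ of these. Every other counted polynomial has at most $a$ jets in $T_0$, and hence at least $a$ jets in $T\setminus T_0$. It remains to show that no point of $T\setminus T_0$ is a jet of two distinct solutions $p,\tilde p$ of $R[\cdot]=0$.

Suppose that it is, at the seed $s$. Then $p-\tilde p$ vanishes at $s$ to some order $k$ with $g\le k<3g$. We can write
$$R[p]-R[\tilde p]=\sum_{i\le j}A_i\,(p-\tilde p)^{(i)},$$
where $A_i\in F[t]$ and $A_j(s)$ is the value of $S$ at the common jet. This value is nonzero. Since $k<q$, the term with $i=j$ vanishes at $s$ to order exactly $k-j$, and all other terms vanish to higher order. The sum is therefore nonzero, a contradiction. ∎

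*Proof (of Lemma 3).* Condition on $Z$. Let $\mu$ be the distribution of $p$, and let $\mu_s$ be the distribution of $h_s(p)$ for fixed $s$. The claimed inequality fails exactly when
$$\mu_s(h_s(p))>q^6\max\{\mu(p),q^{-g}\}.\tag{5}$$
Let $w(p)$ be the least number of the form $2^{-i}$ that is at least this maximum. It takes $O_g(\log q)$ values, all at least $q^{-g}$. For each such value $w$, put
$$T_w=\{(s,y):\mu_s(y)>q^6w/2\}.$$
Then (5) implies $(s,h_s(p))\in T_{w(p)}$, and
$$|T_w|\le\frac{2}{q^5w}\le2q^{g-5}.$$

Set $a=\delta q/2$ and $d=\lfloor a/(3g)\rfloor$. The number of monomials of degree at most $d$ in $g+1$ variables is at least
$$\frac{(\delta q/(6g))^{g+1}}{(g+1)!}>2q^{g-5},$$
because $\delta^{g+1}\ge q^{-2}$ and $q$ is large. So some nonzero polynomial of degree at most $d$ vanishes on $T_w$. By Lemma 11, at most $4/(q^6w\delta)$ polynomials have $\delta q$ or more jets in $T_w$.

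Those among them with $w(p)=w$ have total probability at most $4/(q^6\delta)$. Summed over all $w$, this is at most $\delta$. Every remaining $p$ satisfies (5) for fewer than $\delta q$ seeds. Hence (5) has probability at most $2\delta$. ∎

### B Missing Proof for Section 4

*Proof (of Lemma 10).* For a layout, cut the spine into $\lceil n/K\rceil$ intervals of at most $K$ vertices and apply Lemma 1.

Now take a contraction sequence of width at most $\ell$. A part is completely joined to at most $\Delta$ other parts, so it is adjacent to at most $\ell+\Delta$ parts.

Initially all vertices are unmarked. Whenever a merge creates a part with at least $K$ unmarked vertices, these vertices form a new set and become marked. Such a set has fewer than $2K$ vertices. Any vertices left unmarked at the end form one last set. This gives at most $n/K+1$ sets.

Consider the moment at which a set is formed inside a part. Every later set adjacent to it contains an unmarked vertex of a currently adjacent part. The unmarked vertices of a current part all end up in the same set. So each set is adjacent to at most $\ell+\Delta$ later sets, and at most $(2(\ell+\Delta)+1)(n/K+1)$ ordered pairs are joined by an edge. ∎
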